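\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Cremona equivalence of surfaces: conic bundles and terminal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{case}[theorem]{Case}
\newtheorem{con}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rat}{\dashrightarrow}

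\begin{document}

\begin{abstract}
We prove that a surface in $\P^3$ is Cremona equivalent to a plane if and only
if it is rational and vertical for some congruence of rational curves. This
settles the conic bundle case left open by Mella and Polastri. Irrational
vertical surfaces are equivalent to cones or to scrolls of two explicit kinds,
and intermediate Jacobians show that cones alone do not suffice. Outside a
birationally bounded family, a rational surface is equivalent to a plane whenever
its log minimal model program ends on a Mori fibre space with terminal general
fibre. In every dimension, a cone is equivalent to a hyperplane if and only if it
is rational.
\end{abstract}

\maketitle

\section*{Introduction}
Birational subvarieties of $\P^n$ of codimension at least two can always be
carried onto each other by a Cremona transformation, \cite{MP1}. For
hypersurfaces this fails, and the first problem is to recognise those that can be
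carried onto a hyperplane. In the plane the answer is the criterion of Coolidge
and Kumar--Murthy, \cite{KM}: the log Kodaira dimension must be negative. In
$\P^3$ Mella and Polastri, \cite[Theorem 4.15]{MP2}, proved the analogous
statement under a second hypothesis, the positivity of the sup-threshold, which
involves all good models of the pair at once. Some further hypothesis is needed,
by an example of Mella, \cite{Me2}.

Without it, the log minimal model program may end on a Mori fibre space where the
surface is vertical or has been contracted. Rational conic bundles without a
section are singled out in \cite[\S4]{MP2} as the main obstacle. Mella,
\cite{Me1}, classified cones and deduced the case of conic bundles with a section.
Both papers leave the general case open, even granting the rationality criteria
that were then conjectural.

We solve this case. A rational surface that is vertical for any conic bundle
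structure on $\P^3$ is Cremona equivalent to a plane,
Corollary~\ref{cor:plane}. More generally Theorem~\ref{th:vertical} gives a
projective model for every vertical surface. The surfaces swept out by smooth
conics are handled by an elementary argument. For the others we use the
rationality criterion for conic bundles, proved in the recent preprint \cite{CKPZ}
of Cavenaghi, Katzarkov, Pomerleano and Zhang. It reduces us to surfaces swept out
by the lines of degenerate conics. When such a surface is rational we compute the
Brauer class of the bundle, and find a coordinate that vanishes on the surface.
When it is irrational it need not be equivalent to a cone,
Proposition~\ref{pro:notcone}. The proof of this adapts the method of Clemens and
Griffiths, \cite{CG}, to pairs; for group actions compare \cite{KTT}.

We then turn to the other Mori fibre spaces. Theorem~\ref{th:rational} shows that,
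for rational surfaces and outside one birationally bounded family, the
sup-threshold can be dispensed with as soon as the general fibre is terminal.
Exceptions of this kind come from the boundedness of Sarkisov links, an idea we
take from \cite{BLZ}; see also \cite{PS}. Along the way we prove that in any
dimension a rational cone is equivalent to a hyperplane,
Theorem~\ref{th:hyperplane}. It follows that Mella's theorem on cones has no
converse, as he suspected.

This falls short of a classification of all rational surfaces of negative log
Kodaira dimension. We do not determine which members of the bounded family are
equivalent to a plane, and we do not treat Mori fibre spaces whose general fibre
is not terminal.

\section{Notations and preliminaries}
The ground field is $\C$. Put $K=\C(\P^n)$; outside Section~\ref{sec:cones} we
take $n=3$. Since our hypersurfaces will often be contracted, we regard them as
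valuations.

\begin{definition}
A \emph{model} is a normal projective variety with function field $K$. A
\emph{divisor} of $K$ is the valuation $v$ of a prime divisor on some model. It is
\emph{exceptional} on a model if its centre there has codimension at least two,
and \emph{rational} if its residue field is purely transcendental. Two divisors
are \emph{Cremona equivalent} if they are conjugate under a $\C$-automorphism of
$K$.
\end{definition}

We identify an irreducible hypersurface $S\subset\P^n$ with its valuation, and so
recover the usual notion. \emph{Coordinates} are $n$ generators of $K$. They
define a model $\P^n\supset\A^n$, and any two such models differ by an
automorphism of $K$. An irreducible equation that omits one coordinate defines a
cone. Hyperplanes count as cones.

\begin{theorem}[{\cite[Theorem 1]{Me1}}]\label{th:mella}
Two irreducible hypersurface cones in $\P^n$ are Cremona equivalent if their
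general hyperplane sections are birational.
\end{theorem}

\begin{definition}
A \emph{congruence} is a subfield $\C\subset L\subset K$ such that $K$ is the
function field of a smooth conic over $L$. A divisor $v$ is \emph{vertical} for it
if $v$ is not trivial on $L$.
\end{definition}

Thus a congruence is a family of rational curves with exactly one member through
the general point, and a vertical surface is one that does not dominate the base.
A cone is vertical for the lines through its vertex.

A \emph{standard conic bundle} is a flat morphism $X\to B$ from a smooth
projective threefold to a smooth surface, with conics as fibres and
$\rho(X/B)=1$. Its discriminant $\Delta$ is a nodal curve. The preimage of a
component of $\Delta$ is irreducible, and it is ruled over a double cover of the
normalisation of that component, branched at the points lying over nodes of
$\Delta$. Every congruence comes from a standard conic bundle. For all this see
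\cite[\S3]{Pr}.

\begin{theorem}\label{th:criterion}
Every congruence comes from a standard conic bundle $\pi:X\to B$ of one of the
following kinds:
\begin{itemize}
\item[i)] there is a morphism $B\to\P^1$ whose general fibre $f$ is a smooth
rational curve with $\Delta\cdot f\le3$;
\item[ii)] $B=\P^2$, $\deg\Delta=5$, and $X$ is the blow up of $\P^3$ along a
smooth curve of degree $7$ and genus $5$.
\end{itemize}
\end{theorem}

This is Iskovskikh's form, \cite[Conjecture 1.3]{Pr}, of the rationality
criterion. It is shown in \cite{Pr} to be equivalent to Shokurov's form,
\cite[Conjecture 1.2]{Pr}, and the latter is \cite[Corollary D]{CKPZ}. The two
cases give rise to two kinds of scrolls.

\begin{con}[Quadrangle scrolls]
Let $k=\C(t)$. A \emph{quadrangle} is a reduced subscheme of $\P^2_k$ of length
four with no three geometric points on a line. Its six sides form a curve defined
over $k$. View $\P^2_k$ as the generic plane of a pencil in $\P^3$ whose axis is
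not a side. Each $k$-irreducible component of that curve then sweeps out a
surface, which we call a \emph{quadrangle scroll}.
\end{con}

\begin{con}[Trisecant scrolls]\label{con:tri}
In case ii) the fibres of $\pi$ are conics meeting the septic six times, and the
singular ones consist of trisecant lines. The image in $\P^3$ of a component of
$\pi^{-1}(\Delta)$ is a \emph{trisecant scroll}. It is never rational. Indeed a
component of $\Delta$ of degree $e<5$ meets the others in $e(5-e)\ge4$ points,
while an irreducible nodal quintic either has positive genus or has six nodes. In
each case the double cover has positive genus.
\end{con}

We use the following facts about conics over $k(u)$, where $k=\C(t)$; see
\cite[Chapters 1 and 6]{GS}. A conic is determined by its class in $\Br k(u)$. This
class has a residue in $k(P)^*/k(P)^{*2}$ at each closed point $P\in\P^1_k$. The
residue is trivial if the conic has smooth reduction at $P$. If it has an equation
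whose determinant vanishes simply at $P$, the square root of the residue generates
the field of definition of the two lines over $P$. By Faddeev's exact sequence the
product of the norms of the residues is a square in $k$ and, as $\Br k=0$, a class
is determined by its residues on $\A^1_k$.

Finally we collect what we need about Mori fibre spaces. Unless a boundary is
mentioned, these are terminal and $\Q$-factorial.

\begin{theorem}\label{th:tools}\mbox{}
\begin{itemize}
\item[a)] \emph{(\cite{Co}, \cite[\S3.A and Theorem 4.28]{BLZ})} A birational map
of Mori fibre spaces is a composition of Sarkisov links. For each link, from
$X\to B$ to $X'\to B'$, there are a terminal $\Q$-factorial variety $Z$ over a base
$U$ with $\rho(Z/U)=2$, contractions $B\to U$ and $B'\to U$, and birational
contractions $Z\rat X$ and $Z\rat X'$ over $U$. If $U$ is a point, $Z$ can be
chosen with $-K_Z$ nef and big and with small anticanonical contraction.
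\item[b)] \emph{(Segre, Manin, Iskovskikh; see \cite{Is})} Let $F$ be a smooth del
Pezzo surface of Picard rank one and degree at most $3$ over a perfect field. Every
two-dimensional Mori fibre space birational to $F$ is isomorphic to $F$.
\item[c)] \emph{(\cite{KMMT})} There are positive integers $m$ and $V$ such that on
every terminal Fano threefold $X$ the divisor $-mK_X$ is Cartier and very ample,
and $(-K_X)^3\le V$.
\end{itemize}
\end{theorem}

\section{Cones}\label{sec:cones}
In this section $n\ge3$ is arbitrary.

\begin{theorem}\label{th:hyperplane}
For an irreducible hypersurface $S\subset\P^n$ the following are equivalent:
\begin{itemize}
\item[a)] $S$ is Cremona equivalent to a hyperplane;
\item[b)] $S$ is rational and is contracted by a Cremona transformation;
\item[c)] $S$ is rational and is Cremona equivalent to a cone.
\end{itemize}
\end{theorem}

We first show how to recognise cones. The change of coordinates below is the one
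used to prove that blow ups preserve uniform rationality, \cite{BB}.

\begin{lemma}\label{lem:exceptional}
A divisor $v$ that is exceptional on $\P^n$ is Cremona equivalent to a cone. If $v$
is obtained by blowing up a subvariety $C$ of codimension two, the general
hyperplane section of the cone can be taken birational to $C$.
\end{lemma}

\begin{proof}
Choose coordinates such that $v$ has a centre $C\subset\A^n$, of dimension
$d\le n-2$. Let $\m$ be the maximal ideal of the local ring of $\A^n$ at $C$. A
general linear projection to $\A^{d+1}$ maps $C$ birationally onto a hypersurface.
The equations of $n-d$ such hypersurfaces generate $\m$, since their differentials
are independent at a general point of $C$. So one of them, say $f$, attains the
minimum of $v$ on $\m$. After a linear change $f=f(x_1,\dots,x_{d+1})$.

There is $g\in\C(x_1,\dots,x_{d+1})$, regular at the generic point of $(f=0)$, with
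$x_n-g\in\m$. Put
$$x_n'=(x_n-g)/f.$$
Then $v(x_n')\ge0$, so $v$ has a centre on the affine space with coordinates
$x_1,\dots,x_{n-1},x_n'$. The order along $v$ of the standard volume form is
nonnegative for both systems of coordinates, and it has dropped by $v(f)>0$. After
finitely many steps the centre is therefore a hypersurface. It lies in $(f=0)$,
where $f$ is the irreducible polynomial used in the last step, and this is a cone.

In the situation of the second assertion the order drops from $1$ to $0$ at the
first step. The centre is then already a hypersurface, and
$(f=0)\subset\A^{n-1}$ is birational to $C$.
\end{proof}

\begin{corollary}\label{cor:tests}
A divisor $v$ is Cremona equivalent to a cone in each of the following cases:
\begin{itemize}
\item[i)] $v(x_1)>0$ for some coordinates $x_1,\dots,x_n$;
\item[ii)] there is a model $X$ on which infinitely many divisors equivalent to $v$
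are exceptional.
\end{itemize}
\end{corollary}

\begin{proof}
In case i), on the corresponding $\P^n$ either $v$ is exceptional or it is the
hyperplane $(x_1=0)$. In case ii), the map $\P^n\rat X$ contracts only finitely
many hypersurfaces, so one of the given divisors is exceptional on $\P^n$. Now
apply Lemma~\ref{lem:exceptional}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:hyperplane}]
A quadratic transformation contracts a hyperplane, so a) implies b). By
Lemma~\ref{lem:exceptional}, b) implies c). Let then $S$ be a rational cone, with
general hyperplane section $Y$. The variety $Y\times\A^1$ is rational. For
$p\in\A^2$ let $v_p$ be the divisor obtained by blowing up $Y\times\{p\}$ in
$Y\times\A^2$. If $s,u$ are affine coordinates centred at $p$, then $v_p$ is the
order of vanishing of $s$ on the field $\C(Y)(u/s)(s)$. As $\C(Y)(u/s)$ is purely
transcendental, $v_p$ is a hyperplane in suitable coordinates.

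Fix a birational map $Y\times\A^2\rat\P^n$. For general $p$ it is an isomorphism at
the generic point of $Y\times\{p\}$. By the second part of
Lemma~\ref{lem:exceptional}, $v_p$ is equivalent to a cone whose general hyperplane
section is birational to $Y$. By Theorem~\ref{th:mella} that cone is equivalent to
$S$.
\end{proof}

\begin{remark}
Let $Y_0$ be stably rational and not rational, \cite{BCSS}, and let $a\ge0$ be
maximal with $Y=Y_0\times\P^a$ not rational. The cone over a hypersurface model of
$Y$ is equivalent to a hyperplane. Hence equivalent cones can have non-birational
hyperplane sections. This is the candidate proposed in \cite[Remark 2.6]{Me1}.
\end{remark}

\section{Conic bundles}
Here is the main result.

\begin{theorem}\label{th:vertical}
Let $S\subset\P^3$ be an irreducible surface that is vertical for a congruence.
Then $S$ is Cremona equivalent to a cone, to an irrational quadrangle scroll, or to
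a trisecant scroll.
\end{theorem}

Trisecant scrolls are irrational, and rational cones are equivalent to planes. So
the theorem has the following consequence.

\begin{corollary}\label{cor:plane}
An irreducible surface in $\P^3$ is Cremona equivalent to a plane if and only if it
is rational and vertical for a congruence.
\end{corollary}

We begin with the surfaces swept out by smooth conics. The involutions in the next
proof are classical; they are used in \cite{BLZ} to produce Sarkisov links.

\begin{lemma}\label{lem:smooth}
Let $L\subset K$ be a congruence, and $R\subset L$ the local ring of a curve on a
smooth surface with function field $L$. Suppose the conic is given by a ternary
quadratic form $q$ over $R$ with nondegenerate reduction. Then the divisor $v$
defined by the closed fibre of $(q=0)\subset\P^2_R$ is Cremona equivalent to a
cone.
\end{lemma}

\begin{proof}
Extend $(q=0)$ to a model $X$. By Tsen's theorem the closed fibre has infinitely
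many points $\bar p$ over the residue field of $R$. Lift such a point to $p\in R^3$
with $q(p)\ne0$. If $b$ is the bilinear form with $b(x,x)=q(x)$, the map
$$\iota_p(x)=q(p)\,x-2b(x,p)\,p$$
is a multiple of a reflection. It therefore induces an automorphism of $K$ over
$L$. Its reduction $x\mapsto-2b(x,\bar p)\bar p$ sends the generic point of the
closed fibre to $\bar p$. So $\iota_p(v)$ is centred at the curve of $X$ that
corresponds to $\bar p$. Different points give different divisors, and
Corollary~\ref{cor:tests} ii) applies.
\end{proof}

\begin{remark}
Lemma~\ref{lem:smooth} does not use Theorem~\ref{th:criterion}. It already shows
that, for the smooth vertical surfaces considered there, hypothesis b) of
\cite[Corollary 2.9]{Me1} can be dropped.
\end{remark}

The next lemma is a version of the classical trigonal construction.

\begin{lemma}\label{lem:pencil}
Let $k=\C(t)$, and let $Q$ be a conic over $k(u)$ with trivial residues outside a
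reduced subscheme $D\subset\P^1_k$ of length three. Then $Q$ is the generic member
of the pencil of conics through a quadrangle, and the singular members lie over
$D$.
\end{lemma}

\begin{proof}
We may assume $D=\Spec A\subset\A^1_k$, where $A=k[\theta]=k[u]/(p)$ and $p$ is
monic. Represent the residues by $\beta\in A^*$; its norm is a square. Put
$\gamma=\beta p'(\theta)$, and consider the quadratic forms
$$q_u(x)=\Tr_{A/k}\bigl(\gamma(u-\theta)x^2\bigr)$$
on $A$. Denoting conjugates by indices, over $\bar k$ we have
$q_u=\sum\gamma_i(u-\theta_i)x_i^2$. This is the pencil through a quadrangle, and
its determinant vanishes simply, exactly on $D$.

Let $k_1=k(\theta_1)$, and write $A\otimes k_1=k_1\times A_1$. The form
$q_{\theta_1}$ comes from a binary form on $A_1$. In the basis $1,\theta$ the
negative of its determinant is
$$-\gamma_2\gamma_3\,p'(\theta_1)(\theta_2-\theta_3)^2
=\beta_2\beta_3\bigl(p'(\theta_1)(\theta_2-\theta_3)^2\bigr)^2 .$$
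Modulo squares in $k_1$ this equals $\beta_1$. Hence $(q_u=0)$ and $Q$ have the
same residues, and they are isomorphic.
\end{proof}

The key point is that rationality of a surface of degenerate conics determines the
whole congruence.

\begin{lemma}\label{lem:symbol}
Let $k(u)\subset K$ be a congruence whose conic is as in Lemma~\ref{lem:pencil}.
Let $P\in D$ have degree $r\ge2$ and nontrivial residue $\beta$, and suppose that
$k(P)(\sqrt\beta)$ is the function field of a rational curve. Then there are
coordinates $x,y,z$ on $K$ such that $z$ lies in $k(u)$ and vanishes at $P$.
\end{lemma}

\begin{proof}
A double cover of rational curves has two branch points. So we can write
$k(P)=\C(s)$ with $\beta=s$ modulo squares. Then $t=a(s)/b(s)$ for coprime
polynomials $a$ and $b$, and
$$F(t,u)=a(u)-t\,b(u)$$
is, up to a scalar, the minimal polynomial of $s$ over $k$.

An isomorphism between two reduced subschemes of $\P^1_k$ of length three extends
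to a unique projectivity over $\bar k$, which by uniqueness is defined over $k$.
We may therefore choose the coordinate $u$ so that $u(P)=s$ and, if $r=2$, so that
the remaining point of $D$ is $\infty$. On $\A^1_k$ the only nontrivial residue is
now the one at $P$, and it equals $s$.

Put $z=F(t,u)/F(t,0)$. The quaternion class $(u,z)$ has residue $s$ at $P$. It has
trivial residue at $u=0$, where $z=1$, and at all other points of $\A^1_k$. So it
is the class of our conic, and
$$K=k(u)(x,y),\qquad x^2-uy^2=z .$$
Since $a/b$ is not constant, $z$ is a nonconstant fractional linear function of $t$
over $\C(u)$. Thus $k(u)=\C(u,z)$. As $u=(x^2-z)/y^2$, we get $K=\C(x,y,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:vertical}]
Let $v$ be the valuation of $S$, and take $\pi:X\to B$ as in
Theorem~\ref{th:criterion}.

Suppose that we are in case ii). If $v$ is exceptional on $X$, it is exceptional on
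$\P^3$, and Lemma~\ref{lem:exceptional} applies. Otherwise $v$ is the preimage of a
curve $C\subset\P^2$. If $C\not\subset\Delta$ we use Lemma~\ref{lem:smooth}. If
$C\subset\Delta$ we have a trisecant scroll.

In case i) the generic fibre of $B\to\P^1$ is $\P^1_k$, by Tsen's theorem. Add
rational points to its intersection with $\Delta$ to obtain a reduced scheme $D$ of
length three. By Lemma~\ref{lem:pencil}, $K=k(\P^2)$ and the congruence is the
pencil of conics through a quadrangle. If $v$ is not trivial on $k$, we may assume
$v(t)>0$ and apply Corollary~\ref{cor:tests} i). If $v$ is centred at a closed
point of $\P^2_k$, choose an affine chart $\A^2_k$ containing it. Then $v$ is
centred at a curve of the resulting $\A^3$, and Lemma~\ref{lem:exceptional}
applies.

So we may assume that $v$ is a curve in $\P^2_k$. Being vertical, it is a component
of the member of the pencil over a closed point $P\in\P^1_k$. Let $R$ be the local
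ring at $P$, with uniformiser $\varpi$. If $P\notin D$ we use
Lemma~\ref{lem:smooth}. If $P\in D$, then $v$ is a quadrangle scroll. It remains to
show that it is equivalent to a cone when it is rational. Let $\beta$ be the
residue at $P$.

\begin{case}[$\beta$ is trivial]
Over $R$ we can write the conic as $x_0x_1+\varpi q'(x_0,x_1,x_2)=0$, with $v$
given by the line $x_0=\varpi=0$. The determinant vanishes simply, so $q'(0,0,1)$
is a unit. Substituting $x_0=\varpi x_0'$ gives
$$x_0'x_1+q'(\varpi x_0',x_1,x_2)=0 .$$
The closed fibre of this model is smooth, and it defines $v$. We conclude by
Lemma~\ref{lem:smooth}.
\end{case}

\begin{case}[$\beta$ is nontrivial, $\deg P=1$]
Here $v$ is a pair of conjugate lines, with equation $x^2=\beta(t)y^2$ in a
suitable chart $\A^2_k$. In the coordinates $t,x/y,y$ it is a cone.
\end{case}

\begin{case}[$\beta$ is nontrivial, $\deg P\ge2$]
The residue field of $v$ contains $k(P)(\sqrt\beta)$. As $v$ is rational, the
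latter is the function field of a rational curve. Lemma~\ref{lem:symbol} gives a
coordinate $z$ with $v(z)>0$, and Corollary~\ref{cor:tests} i) applies.
\end{case}
These cases cover all possibilities.
\end{proof}

\section{Irregular surfaces}
We now show that the scrolls cannot be omitted from Theorem~\ref{th:vertical}. All
log plurigenera of a vertical surface vanish, so a different obstruction is needed.

Let $X$ be a smooth model on which $S$ is not exceptional. Write $H^1(S)$ for the
first rational cohomology group of any resolution of $S$, and let
$$\gamma_X:H^1(S)\to H^3(X,\Q)$$
be the Gysin map. The intermediate Jacobian $J(X)$ is, in a unique way, a product
of indecomposable principally polarised abelian subvarieties, \cite[\S3]{CG}. This
gives an orthogonal decomposition of $H^3(X,\Q)$. We call the projections of
$\gamma_X$ to its summands the \emph{components} of $\gamma_X$.

\begin{remark}\label{rem:components}
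If $\psi:X'\to X$ is a birational morphism of smooth models, then $\psi^*$ makes
$J(X)$ a principally polarised direct factor of $J(X')$, with projection $\psi_*$.
As $\psi_*\gamma_{X'}=\gamma_X$, every component of $\gamma_X$ is a component of
$\gamma_{X'}$.

Blowing up a point adds no component. Let $\psi$ be the blow up of a smooth curve
$C$, with exceptional divisor $j:E\hookrightarrow X'$ and projection $p:E\to C$.
The one new summand is $H^1(C,\Q)$, and the projection to it is $-p_*j^*$. If the
strict transform $S'$ is smooth, the new component is therefore, up to sign,
$$\xi\longmapsto\sum m_i\,(p_{|G_i})_*(\xi_{|G_i}).$$
Here $G_i$ runs over the normalised components of $E_{|S'}$ that dominate $C$, and
the $m_i$ are their multiplicities.
\end{remark}

\begin{lemma}\label{lem:CG}
If $S$ is Cremona equivalent to a cone, then for every such $X$ each component of
$\gamma_X$ is zero or injective.
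\end{lemma}

\begin{proof}
There is a model $X_0=B\times\P^1$, with $B$ a smooth rational surface, on which
$S$ is $\Gamma\times\P^1$ for a smooth curve $\Gamma$. We have $H^3(X_0,\Q)=0$ and
$H^1(S)=H^1(\Gamma,\Q)$. Resolve the indeterminacy of $X_0\rat X$ by blowing up
points and smooth curves that have normal crossings with the successive strict
transforms of $S$. These transforms remain smooth. A centre $C$ not contained in
the surface contributes a zero component. A centre $C$ contained in it contributes
the pull back along the induced map $C\to\Gamma$, which is zero or injective. By
Remark~\ref{rem:components} the components of $\gamma_X$ are among these.
\end{proof}

\begin{proposition}\label{pro:notcone}
Let $\pi:X\to B$ be a standard conic bundle with $X$ rational. Suppose that
$\Delta$ is smooth and connected, of genus $g\ge2$. Then $S=\pi^{-1}(\Delta)$ is
not Cremona equivalent to a cone. In particular no birational map $X\rat\P^3$
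contracts it.
\end{proposition}

\begin{proof}
The lines in the singular fibres are parametrised by a connected \'etale double
cover $\tilde\Delta\to\Delta$. The singular points of these fibres form a curve
$C\cong\Delta$, along which $S$ has normal crossings. Blow up $C$. The strict
transform of $S$ is a $\P^1$-bundle over $\tilde\Delta$. It meets the exceptional
divisor transversally along a section, which maps to $C$ by the double cover. So
the new component is, up to sign, the push forward
$H^1(\tilde\Delta,\Q)\to H^1(\Delta,\Q)$. This has rank $2g$ and kernel of
dimension $2g-2>0$. Now use Lemmas~\ref{lem:CG} and~\ref{lem:exceptional}.
\end{proof}

\begin{example}
The proposition applies to a trisecant scroll whenever the discriminant quintic is
smooth. For quadrangle scrolls, let $X$ be a general divisor of tridegree $(e,1,2)$
in $\P^1\times\P^1\times\P^2$, with $e\ge1$. By the theorems of Bertini and
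Lefschetz it is a standard conic bundle over $\P^1\times\P^1$, with smooth
discriminant of bidegree $(3e,3)$. Its equation is linear in the second factor, so
$X$ is rational and $S$ is a quadrangle scroll.
\end{example}

\section{Rational surfaces}
We come back to the minimal model program. For a model $T$ we write $S_T$ for the
strict transform of $S$, with $S_T=0$ if $S$ is exceptional on $T$.

\begin{definition}
A Mori fibre space $\pi:T\to W$, with $T$ a model, is \emph{adapted} to $S$ if
$-(K_T+S_T)$ is $\pi$-ample. Let $m$ and $V$ be as in Theorem~\ref{th:tools} c). We
say that $S$ is \emph{of bounded type} if there is a terminal Fano model $Z$ with
$$0<K_Z^2\cdot S_Z\le mV .$$
\end{definition}

The system $|-mK_Z|$ embeds $Z$ and $S_Z$ with bounded degrees. So the surfaces of
bounded type give a birationally bounded family of pairs.

\begin{lemma}\label{lem:dP}
Let $K=k(F)$, where $F$ is a smooth del Pezzo surface of Picard rank one over
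$k=\C(t)$. A divisor $v$ of $K$ is vertical for a congruence in each of the
following cases:
\begin{itemize}
\item[i)] $K_F^2\ge4$ and $v$ is not a curve on $F$;
\item[ii)] $v$ is a curve $C\subset F$ with $-(K_F+C)$ ample.
\end{itemize}
\end{lemma}

\begin{proof}
In case i), either $v$ is nontrivial on $k$ or it is centred at a closed point of
$F$. The set $F(k)$ is Zariski dense, \cite[IV.6]{Ko}. Blow up $K_F^2-3$ general
rational points, away from that closed point if there is one. We get a smooth cubic
surface containing a line over $k$. Projection from the line is a morphism to
$\P^1_k$ with conics as fibres, and $v$ is vertical for it.

In case ii) the curve $C$ is ample, hence geometrically connected. Adjunction gives
$p_a(C)=0$ and $-K_F\cdot C=C^2+2\ge3$. So $|C|$ is base point free, and its
general member $C'$ is smooth of genus zero. The pencil spanned by $C$ and $C'$ is
the required congruence.
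\end{proof}

\begin{proposition}\label{pro:bounded}
If an irreducible surface $S\subset\P^3$ has an adapted Mori fibre space
$\pi:T\to W$, then $S$ is vertical for a congruence or of bounded type.
\end{proposition}

\begin{proof}
Both alternatives depend only on the Cremona class of $S$. We assume that $S$ is
vertical for no congruence; in particular it is not equivalent to a cone.

Suppose first that $S_T$ is nonzero and dominates $W$. If $\dim W=2$, then $S_T$ is
a rational section and $W$ is rational. So $K=\C(W)(z)$ with $z$ vanishing on $S$,
against Corollary~\ref{cor:tests} i). The case $\dim W=1$ is excluded by
Lemma~\ref{lem:dP} ii). If $W$ is a point, then $K_T^2\cdot S_T<(-K_T)^3\le V$ and
we are done.

In the remaining case $S$ is exceptional on $T$ or does not dominate $W$. Call a
Mori fibre space \emph{neutral} if some divisor Cremona equivalent to $S$ has one
of these two properties on it. A neutral space is not a conic bundle, since a
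centre of dimension at most one cannot dominate a surface. By Lemma~\ref{lem:dP} i)
it is a Fano threefold or a del Pezzo fibration of degree at most $3$. By
Lemma~\ref{lem:exceptional}, $\P^3$ is not neutral.

Factor $T\rat\P^3$ into Sarkisov links. One of them goes from a neutral space
$X\to B$ to a space $X'\to B'$ that is not neutral. Let $v$ be a divisor equivalent
to $S$ that makes $X$ neutral, and take $Z\to U$ as in Theorem~\ref{th:tools} a).

\begin{claim}
$U$ is a point, and $v$ is a prime divisor $S_Z$ on $Z$.
\end{claim}

\begin{proof}[Proof of the Claim]
If $U$ is not a point, then $U=B=\P^1$. By Theorem~\ref{th:tools} b) we have
$B'=U$, and there is an isomorphism $h$ between the generic fibres of $X$ and $X'$.
Regard $h$ as an automorphism of $K$ over $\C(U)$. Then $h(v)$ is nontrivial on
$\C(U)$ or is centred at a closed point of the generic fibre of $X'$. So $X'$ is
neutral, a contradiction. Next, $Z\rat X'$ is a birational contraction. If $v$ were
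exceptional on $Z$, it would be exceptional on $X'$, which is again a
contradiction.
\end{proof}

We may now assume that $-K_Z$ is nef and big, with small anticanonical contraction.
The anticanonical model is then a terminal Fano threefold on which $v$ is still a
prime divisor. It suffices to bound $K_Z^2\cdot S_Z$.

Take a common resolution $p:Y\to Z$, $q:Y\to X$, and put
$$P=p^*(-K_Z),\qquad Q=q^*(-K_X).$$
The divisor $P$ is nef and $q_*(Q-P)=0$. By the negativity lemma $Q-P$ is
effective.

Suppose that $X$ is Fano, so that $v$ is exceptional on $X$. The coefficient of $v$
in $Q-P$ is its discrepancy $a$ over $X$, and $a\ge1/m$. As $P\le Q$ are both nef,
$$a\,K_Z^2\cdot S_Z\le P^2\cdot(Q-P)\le P^2\cdot Q\le Q^3\le V .$$

Suppose that $X$ is a del Pezzo fibration. Then $\rho(X)=\rho(Z)$, so $Z\rat X$ is
an isomorphism in codimension one. Hence $S_Z$ is contained in a member of the
transform of the pencil of fibres. Let $F$ be a general fibre of $Y\to B$. The
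divisors $P_{|F}\le Q_{|F}$ are nef, and so
$$K_Z^2\cdot S_Z\le P^2\cdot F\le Q^2\cdot F\le3\le mV .$$
In both cases $S$ is of bounded type.
\end{proof}

Combining this with Corollary~\ref{cor:plane}, we obtain a criterion that involves
one run of the program and no threshold.

\begin{theorem}\label{th:rational}
Let $S\subset\P^3$ be a rational surface, and $(Y,S_Y)$ a log resolution such that
$K_Y+S_Y$ is not pseudoeffective. Let $\pi:T\to W$ be the outcome of a
$(K_Y+S_Y)$-minimal model program.
\begin{itemize}
\item[a)] If the general fibre of $\pi$ is a curve, or a smooth del Pezzo surface
of degree at least $4$, then $S$ is Cremona equivalent to a plane.
\item[b)] If the general fibre of $\pi$ is terminal, then $S$ is Cremona equivalent
to a plane or is of bounded type. This applies in particular whenever the program
does not contract $S_Y$.
\end{itemize}
\end{theorem}

\begin{proof}
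If $\dim W=2$, then $S$ is vertical or is a rational section. In the second case it
is equivalent to a cone by Corollary~\ref{cor:tests} i), hence vertical for another
congruence. If the general fibre is a smooth del Pezzo surface of degree at least
$4$, then $S$ is vertical for a congruence by Lemma~\ref{lem:dP}. So a) follows
from Corollary~\ref{cor:plane}.

For b) we may assume $\dim W\le1$. If $W$ is a point, then $T$ is terminal and
adapted to $S$. If $W$ is a curve, resolve $T$ without changing the generic fibre,
and run a minimal model program over $W$ with no boundary. The generic fibre is a
smooth del Pezzo surface of Picard rank one, so it is unchanged, and the outcome is
adapted to $S$. In both cases we conclude by Proposition~\ref{pro:bounded} and
Corollary~\ref{cor:plane}.

Finally suppose $S_T\ne0$, and let $E$ be a divisor exceptional on $T$. If $E$ lies
on $Y$, it is contracted by the program, and its discrepancy for $(T,S_T)$ is
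positive. Otherwise its discrepancy for $(Y,S_Y)$ is nonnegative. In that case
either the discrepancy increases strictly, or $Y\rat T$ is an isomorphism at the
generic point of the centre of $E$, so that $T$ is smooth there. In all cases $E$
has positive discrepancy over $T$. Thus $T$ is terminal, and so is the general
fibre of $\pi$.
\end{proof}

\end{document}
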